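# A short proof of Suslina's theorem on the homogenization of Schrödinger-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For periodic strongly elliptic systems, the Schrödinger group converges to the homogenized group at rate $\varepsilon$ in the $H^3\to L^2$ norm. Suslina showed that $H^3$ can be replaced by $H^2$ under one spectral condition, and that $H^3$ is optimal under another. We give a short proof of all three statements in full generality. It uses the usual cell problem, one further application of the Riesz representation theorem, and Duhamel's formula. As a by-product, we obtain a necessary and sufficient condition for the rate $\varepsilon$ in the $H^s\to L^2$ norm, $2\le s<3$.

## 1. Introduction

### Setting

Let $\Gamma\subset\mathbb R^d$ be a lattice and $\Gamma^*$ its dual lattice. Let $2r_0$ be the length of a shortest nonzero vector of $\Gamma^*$. For a function $F$ on $\mathbb T=\mathbb R^d/\Gamma$, write $\langle F\rangle$ for its mean and $F^\varepsilon(x)=F(x/\varepsilon)$. Put $D=-i\nabla$.

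Let $b(\xi)=\sum_j b_j\xi_j$ be an $m\times n$ matrix with
$$\alpha_0|\xi|^2\le b(\xi)^*b(\xi)\le\alpha_1|\xi|^2,\qquad \alpha_0>0 .$$
Let $g>0$ and $f$ be complex matrix functions on $\mathbb T$, of sizes $m\times m$ and $n\times n$, with $g^{\pm1},f^{\pm1}\in L^\infty$. The operator
$$A_\varepsilon=(f^\varepsilon)^*b(D)^*g^\varepsilon b(D)f^\varepsilon$$
in $L^2(\mathbb R^d;\mathbb C^n)$ is defined by its quadratic form. The letter $C$ denotes constants depending only on $r_0,\alpha_0,\alpha_1,\|g^{\pm1}\|_\infty,\|f^{\pm1}\|_\infty$.

Put $Q=(ff^*)^{-1}$. Let the $n\times m$ matrix $\Lambda\in H^1(\mathbb T)$ solve the cell problem
$$b(D)^*\tilde g=0,\qquad \tilde g:=g\,(b(D)\Lambda+1_m),\qquad \langle Q\Lambda\rangle=0 .$$
The homogenized operator is $A^0=f_0b(D)^*\langle\tilde g\rangle b(D)f_0$, where $f_0=\langle Q\rangle^{-1/2}$. We study
$$\mathcal E_\varepsilon(\tau)=f^\varepsilon e^{-i\tau A_\varepsilon}(f^\varepsilon)^{-1}-f_0e^{-i\tau A^0}f_0^{-1},\qquad \varepsilon>0,\ \tau\in\mathbb R .$$
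For $f=1$ this is $e^{-i\tau A_\varepsilon}-e^{-i\tau A^0}$.

Define two $n\times n$ matrices, homogeneous in $\xi$ of degrees 2 and 3:
$$
\begin{aligned}
S(\xi)&=\langle Q\rangle^{-1}b(\xi)^*\langle\tilde g\rangle\, b(\xi),\\
N(\xi)&=\langle Q\rangle^{-1}b(\xi)^*\big\langle\Lambda^*b(\xi)^*\tilde g+\tilde g^*b(\xi)\Lambda\big\rangle\, b(\xi).
\end{aligned}\tag{1}
$$
Then $f_0e^{-i\tau A^0}f_0^{-1}=e^{-i\tau S(D)}$. We give $\mathbb C^n$ the inner product $(c,c')=c'^*\langle Q\rangle c$, for which $S$ and $N$ are self-adjoint (see (8) below).

For $|\theta|=1$, let $\gamma_1(\theta)\le\dots\le\gamma_n(\theta)$ be the eigenvalues of $S(\theta)$. Let $P_j(\theta)$ be the orthogonal projection onto the whole eigenspace $\ker(S(\theta)-\gamma_j(\theta))$, and put
$$N_{jl}(\theta)=P_j(\theta)N(\theta)P_l(\theta).$$

**Theorem 1** (Birman–Suslina, Suslina, Dorodnyi).

**(a)** *For all $\varepsilon$ and $\tau$,*
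$$\|\mathcal E_\varepsilon(\tau)\|_{H^3\to L^2}\le C(1+|\tau|)\,\varepsilon .$$

**(b)** *Suppose that for each pair $j,l$, including $j=l$, either $N_{jl}\equiv0$ or $\gamma_j\ne\gamma_l$ everywhere on the unit sphere. Let $\delta>0$ be the minimum of $|\gamma_j(\theta)-\gamma_l(\theta)|$ over all $\theta$ and all pairs with $N_{jl}\not\equiv0$, with $\delta=\infty$ if $N\equiv0$. Then, for all $\varepsilon$ and $\tau$,*
$$\|\mathcal E_\varepsilon(\tau)\|_{H^2\to L^2}\le C(1+\sqrt n/\delta)(1+|\tau|^{1/2})\,\varepsilon .$$

**(c)** *Suppose that $N_{jj}(\theta)\ne0$ for some $j$ and $\theta$. Then, for every $\tau\ne0$ and $0\le s<3$,*
$$\varepsilon^{-1}\|\mathcal E_\varepsilon(\tau)\|_{H^s\to L^2}\to\infty\quad\text{as }\varepsilon\to0 .$$

This contains the main results of [Su1]. In the notation of that paper, $\langle Q\rangle N(\theta)=\widehat N_Q(\theta)$, and $\widehat N_{0,Q}(\theta)=0$ means that all $N_{jj}(\theta)$ vanish.

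- Part (a) is Theorems 13.1 and 13.10 of [Su1].
- Part (b) contains Theorems 13.3, 13.6, 13.12 and 13.15. Its hypothesis is Condition 11.3 there, or Condition 9.3 when $f=1$. The gap parameter $c^\circ$ used there satisfies $\sqrt n/\delta\le1/c^\circ$.
- Part (c) contains Theorems 13.9 and 13.18.

Section 5 recovers the formulation in terms of Bloch eigenvalues.

### Previous proofs

Part (a) is due to Birman and Suslina [BS3]. Parts (b) and (c) are due to Suslina [Su1], with the factor $1+|\tau|$ in (b). Dorodnyi [D] improved this factor to $1+|\tau|^{1/2}$. See [Su2] for a survey.

The proofs of (b) and (c) use analytic perturbation theory of the Bloch fibres. They start from the threshold approximations of [BS1, BS2] for the low spectral projection and the corresponding part of the operator. Part (b) also needs a division of the low eigenvalues into clusters, with contour integral estimates for the cluster projections. Part (c) uses the analytic eigenvalue and eigenvector branches and a continuity lemma in the quasimomentum. A separate argument treats $f\ne1$.

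Meshkova [M] gave a short derivation of the $H^3$ estimate from known resolvent approximations with corrector. For scalar operators, a simpler method based on analyticity in the quasimomentum is announced in [Su1, §0.6]. I know of no other route to (b) and (c) for systems.

### What is new

We deduce all of Theorem 1 from one estimate, which holds with no spectral hypothesis.

**Theorem 2.** *For all $\varepsilon>0$ and $\tau\in\mathbb R$,*
$$\big\|f^\varepsilon e^{-i\tau A_\varepsilon}(f^\varepsilon)^{-1}-e^{-i\tau(S(D)+\varepsilon N(D))}\big\|_{H^2\to L^2}\le C(1+|\tau|^{1/2})\,\varepsilon .$$

Such an estimate could also be extracted from the threshold approximations. Our contribution is a direct proof of it (Proposition 4), after which (a), (b) and (c) each take a few lines about $n\times n$ matrices. No eigenvalue, spectral projection or resolvent of a fibre operator appears, and general $f$ costs nothing extra.

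The proof occupies Sections 2–4. Apart from basic Hilbert space theory, it uses only the Floquet–Bloch transform.

Section 6 is a complement, which appears to be new. It gives the exact criterion for $2\le s<3$ and shows that the non-crossing assumption in (b) cannot simply be dropped.

Several of the underlying ideas are familiar. Benoit and Gloria [BG] treat the wave equation with approximate Bloch waves built from a hierarchy of correctors. Fibrewise expansions based on a uniform Poincaré–Korn inequality are used for resolvents in [LZ] and the works cited there. That a first-order trial function determines the energy to third order is Wigner's "$2n+1$ rule". The commutator in the proof of (b) is the first step of the classical normal form, or Schrieffer–Wolff, method.

## 2. Duhamel's formula

**Lemma 3.** *Let $L$ be self-adjoint in a Hilbert space, and let $M$ be self-adjoint in a finite-dimensional subspace $E$, with inclusion map $I$. For every linear map $J:E\to\operatorname{Dom}L$ and every $t\in\mathbb R$,*
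$$\|e^{-itL}I-Ie^{-itM}\|\le\min\big\{2,\ 2\|J-I\|+|t|\,\|LJ-JM\|\big\}.$$

*Proof.* Differentiating $e^{-i(t-\sigma)L}Je^{-i\sigma M}$ in $\sigma$ gives
$$e^{-itL}J-Je^{-itM}=-i\int_0^te^{-i(t-\sigma)L}(LJ-JM)e^{-i\sigma M}\,d\sigma .\tag{2}$$
The exponentials are unitary, and replacing $J$ by $I$ on the left costs at most $2\|J-I\|$. ∎

Since $\min\{2,x+y\}\le x+\sqrt{2y}$ for $x,y\ge0$, we have, for $\kappa\ge1$ and $r\ge0$,
$$\min\{2,\ \kappa(\varepsilon r+|\tau|\varepsilon^2r^4)\}\le2\kappa\,\varepsilon\,(1+|\tau|^{1/2})(1+r^2).\tag{3}$$

## 3. Proof of Theorem 2

### The cell problem

Let $\mathcal H=L^2(\mathbb T;\mathbb C^n)$ and $\mathcal G=L^2(\mathbb T;\mathbb C^m)$, with inner products
$$(u,v)=\langle v^*Qu\rangle,\qquad [F,G]=\langle G^*gF\rangle .$$
We regard $\mathbb C^n$ as the subspace of constants in $\mathcal H$. This agrees with the inner product already chosen on $\mathbb C^n$. Norms in these spaces, and norms of operators between them, are written $\|\cdot\|$.

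For $k\in\mathbb R^d$, let $L_k$ be the self-adjoint operator in $\mathcal H$ associated with the closed form
$$a_k(u,v)=[\,b(D+k)u,\ b(D+k)v\,],\qquad u,v\in H^1(\mathbb T;\mathbb C^n).$$
Put $\|v\|_k=a_k(v,v)^{1/2}$ and
$$\mathcal V=\{v\in H^1(\mathbb T;\mathbb C^n):\ v\perp\mathbb C^n\text{ in }\mathcal H\}.$$

Let $|k|\le r_0$, so that $|p+k|\ge|p|/2\ge r_0$ for $0\ne p\in\Gamma^*$. For $v=\sum_p v_pe^{ip\cdot x}\in\mathcal V$ we get
$$\|v\|^2\le\|v-v_0\|^2\le C\sum_{p\ne0}|p|^2|v_p|^2\le C\sum_p|b(p+k)v_p|^2\le C\|v\|_k^2 .\tag{4}$$
Thus $\|\cdot\|_k$ is equivalent to the $H^1$ norm on $\mathcal V$, and $(\mathcal V,a_k)$ is a Hilbert space. For $k=0$ this gives the existence and uniqueness of $\Lambda$.

Define $Z:\mathbb C^n\to\mathcal V\subset\mathcal H$ and $R,T:\mathbb C^n\to\mathcal G$ by
$$Zc=\Lambda b(k)c,\qquad Rc=b(k)c+b(D)Zc,\qquad Tc=b(k)Zc .$$
Put $K=I+Z$. Then
$$b(D+k)Kc=Rc+Tc.\tag{5}$$
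Since $gRc=\tilde g\,b(k)c$, the cell problem says that
$$[Rc,\ b(D)v]=0\qquad\text{for all }v\in H^1(\mathbb T;\mathbb C^n).\tag{6}$$
In particular, the decomposition $b(k)c=Rc-b(D)Zc$ is orthogonal in $\mathcal G$, so both terms have norm at most $C|k|\|c\|$. Using also (4) for $a_0$, we obtain
$$\|R\|+\|Z\|\le C|k|,\qquad\|T\|\le C|k|^2.\tag{7}$$
By (6), $[Rc,b(k)c']=[Rc,Rc']$. The definitions (1) therefore read
$$(S(k)c,c')=[Rc,Rc'],\qquad(N(k)c,c')=[Rc,Tc']+[Tc,Rc'].\tag{8}$$
Hence $\|S(k)\|\le C|k|^2$ and $\|N(k)\|\le C|k|^3$. By homogeneity these two bounds hold for all $k$.

### The key step

**Proposition 4.** *Let $|k|\le r_0$ and $M=S(k)+N(k)$. There is a linear map $J:\mathbb C^n\to\operatorname{Dom}L_k$ with*
$$\|J-I\|\le C|k|,\qquad\|L_kJ-JM\|\le C|k|^4 .$$

*Proof.* Consider the residual of $K$,
$$\rho(c,v)=a_k(Kc,v)-(KMc,v).$$
We estimate it on two kinds of test functions.

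First let $v\in\mathcal V$. By (5) and (6),
$$a_k(Kc,v)=[Rc,\ b(k)v]+[Tc,\ b(D+k)v].$$
So (4), (7) and $\|KM\|\le C|k|^2$ give
$$|a_k(Kc,v)|+|\rho(c,v)|\le C|k|^2\|c\|\,\|v\|_k,\qquad v\in\mathcal V.\tag{9}$$

Next let $v=Kc'$ with $c'\in\mathbb C^n$. By (5) and (8),
$$a_k(Kc,Kc')=(Mc,c')+[Tc,Tc'].$$
The range of $Z$ is orthogonal to the constants, so $(KMc,Kc')=(Mc,c')+(ZMc,Zc')$. Subtracting, we find
$$|\rho(c,Kc')|=\big|[Tc,Tc']-(ZMc,Zc')\big|\le C|k|^4\|c\|\,\|c'\|.\tag{10}$$

We now remove the residual on $\mathcal V$. By the Riesz theorem there is a linear map $W:\mathbb C^n\to\mathcal V$ with $a_k(Wc,v)=-\rho(c,v)$ for all $v\in\mathcal V$. By (9) and (4),
$$\|Wc\|_k+\|Wc\|\le C|k|^2\|c\|.\tag{11}$$
Put $J=K+W$. Then $\|J-I\|\le C|k|$. For fixed $c$, the antilinear functional
$$\ell(v)=a_k(Jc,v)-(KMc,v)=\rho(c,v)+a_k(Wc,v)$$
vanishes on $\mathcal V$.

Take any $v\in H^1(\mathbb T;\mathbb C^n)$, and let $c'$ be its orthogonal projection onto $\mathbb C^n$ in $\mathcal H$. Then $v-Kc'\in\mathcal V$, so $\ell(v)=\ell(Kc')$. Hence
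$$|\ell(v)|\le|\rho(c,Kc')|+|a_k(Kc',Wc)|\le C|k|^4\|c\|\,\|c'\|\le C|k|^4\|c\|\,\|v\| .$$
Here we used (10) for the first term, and (9) with (11) for the second.

Thus $\ell(v)=(h,v)$ for some $h\in\mathcal H$ with $\|h\|\le C|k|^4\|c\|$. By the definition of $L_k$, this means that $Jc\in\operatorname{Dom}L_k$ and $L_kJc=KMc+h$. Finally,
$$L_kJc-JMc=h-WMc,$$
and $\|WMc\|\le C|k|^4\|c\|$ by (11). ∎

### Return to $\mathbb R^d$

Let $\mathcal B$ be the Brillouin zone of $\Gamma^*$. It contains the ball $|k|<r_0$. With $\hat u$ the unitary Fourier transform, the Floquet–Bloch transform is
$$(\mathcal Uu)(\xi,y)=\sum_{p\in\Gamma^*}\hat u(\xi+p/\varepsilon)\,e^{ip\cdot y},\qquad \xi\in\varepsilon^{-1}\mathcal B,\ y\in\mathbb T .$$
We use its standard properties (cf. [RS, §XIII.16]). It is unitary from $L^2(\mathbb R^d)$ onto $L^2(\varepsilon^{-1}\mathcal B\times\mathbb T)$, where $\mathbb T$ has measure one. It turns multiplication by $F^\varepsilon$ into multiplication by $F(y)$, and $D$ into $\varepsilon^{-1}(D_y+\varepsilon\xi)$.

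Since $f^*Qf=1$, the map $\mathcal Uf^\varepsilon$ is unitary onto $L^2(\varepsilon^{-1}\mathcal B;\mathcal H)$. It carries the form of $A_\varepsilon$ to $\int\varepsilon^{-2}a_{\varepsilon\xi}\,d\xi$. Hence $\mathcal U$ turns $f^\varepsilon e^{-i\tau A_\varepsilon}(f^\varepsilon)^{-1}$ into the fibrewise action of $\exp(-i\tau\varepsilon^{-2}L_{\varepsilon\xi})$.

Split $\phi\in H^2$ as $\phi_0+\phi_1$, where $\hat\phi_0$ is the restriction of $\hat\phi$ to the ball $\varepsilon|\xi|<r_0$. Both groups in Theorem 2 are bounded by $C$ in $L^2$, and $\|\phi_1\|_{L^2}\le\varepsilon r_0^{-1}\|\phi\|_{H^1}$. So it suffices to treat $\phi_0$.

The function $(\mathcal U\phi_0)(\xi,\cdot)$ is the constant $c=\hat\phi_0(\xi)$. Likewise, the transform of $e^{-i\tau(S(D)+\varepsilon N(D))}\phi_0$ is the constant $e^{-i\tau(S(\xi)+\varepsilon N(\xi))}c$. Put $k=\varepsilon\xi$ and $t=\tau/\varepsilon^2$, so that $tM=\tau(S(\xi)+\varepsilon N(\xi))$. Lemma 3, Proposition 4 and (3) give
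$$
\begin{aligned}
\|e^{-itL_k}c-e^{-itM}c\|&\le\min\{2,\ C(\varepsilon|\xi|+|\tau|\varepsilon^2|\xi|^4)\}\,\|c\|\\
&\le C\varepsilon(1+|\tau|^{1/2})(1+|\xi|^2)\,|\hat\phi_0(\xi)| .
\end{aligned}
$$
Squaring and integrating in $\xi$ proves Theorem 2. ∎

## 4. Proof of Theorem 1

Put
$$\Phi_\varepsilon(\xi)=e^{-i\tau(S(\xi)+\varepsilon N(\xi))}-e^{-i\tau S(\xi)} .$$
By Theorem 2,
$$\|\mathcal E_\varepsilon(\tau)-\Phi_\varepsilon(D)\|_{H^s\to L^2}\le C(1+|\tau|^{1/2})\,\varepsilon\qquad\text{for all }s\ge2.\tag{12}$$
The symbol $\Phi_\varepsilon$ is continuous. By Plancherel's theorem, $\|\Phi_\varepsilon(D)\|_{H^s\to L^2}$ is therefore comparable, up to a factor $C$, to
$$\sup_\xi\,(1+|\xi|^2)^{-s/2}\|\Phi_\varepsilon(\xi)\| .$$
Write $\xi=r\theta$ with $r\ge0$ and $|\theta|=1$.

**(a)** Lemma 3 with $J=I$ gives $\|\Phi_\varepsilon(\xi)\|\le C\varepsilon|\tau|r^3$. Now use (12).

**(b)** Let $\nu_{jl}$ be the entries of $N(\theta)$ in an orthonormal eigenbasis of $S(\theta)$. By hypothesis, $\nu_{jl}\ne0$ implies $|\gamma_j-\gamma_l|\ge\delta$. Let $X$ have entries $\nu_{jl}/(\gamma_l-\gamma_j)$ where $\nu_{jl}\ne0$, and $0$ elsewhere. Then
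$$XS(\theta)-S(\theta)X=N(\theta),$$
and comparing Hilbert–Schmidt norms gives $\|X\|\le C\sqrt n/\delta$. For $J=I+\varepsilon rX$ we get
$$(S(\xi)+\varepsilon N(\xi))J-JS(\xi)=\varepsilon^2r^4N(\theta)X .$$
By Lemma 3,
$$\|\Phi_\varepsilon(\xi)\|\le\min\{2,\ C\sqrt n\,\delta^{-1}(\varepsilon r+|\tau|\varepsilon^2r^4)\}.$$
Now use (3) and (12).

**(c)** Increasing $s$ decreases the operator norm, so we may assume $2\le s<3$. Suppose that $\|\mathcal E_\varepsilon(\tau)\|_{H^s\to L^2}=O(\varepsilon)$ along some sequence $\varepsilon\to0$. By (12), there is a constant $C_1$ such that, along this sequence and for all $\xi$,
$$\|\varepsilon^{-1}\Phi_\varepsilon(\xi)\|\le C_1(1+r^2)^{s/2}.$$
For fixed $\xi$, formula (2) with $J=I$ shows that
$$\varepsilon^{-1}\Phi_\varepsilon(\xi)\to-i\int_0^\tau e^{-i(\tau-\sigma)S(\xi)}N(\xi)e^{-i\sigma S(\xi)}\,d\sigma .$$
Multiply by $P_j(\theta)$ on the left and $P_l(\theta)$ on the right. For all $j,l,r,\theta$ we obtain
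$$r^3\,\|N_{jl}(\theta)\|\ \Big|\int_0^\tau e^{i\sigma r^2(\gamma_j(\theta)-\gamma_l(\theta))}\,d\sigma\Big|\le C_1(1+r^2)^{s/2}.\tag{13}$$
For $l=j$ the integral equals $\tau$. Letting $r\to\infty$ gives $N_{jj}(\theta)=0$ for all $j$ and $\theta$, contrary to the hypothesis. ∎

## 5. The other formulations in [Su1]

**Bloch eigenvalues.** The introduction of [Su1] states the hypotheses through the $n$ analytic eigenvalue branches
$$\lambda(t)=\gamma t^2+\mu t^3+\cdots$$
of the fibre at $k=t\theta$. That fibre is unitarily equivalent to $L_{t\theta}$ via $f$. The normalized eigenvectors $\varphi(t)$ of $L_{t\theta}$ are analytic, and their values $\zeta=\varphi(0)$ form an orthonormal basis of $\mathbb C^n$. Analytic perturbation theory is needed here only to define the numbers $\mu$. We check that all of them vanish exactly when all $N_{jj}(\theta)$ vanish.

Take $J$ from Proposition 4 and put $c(t)=J^*\varphi(t)$. Then $c(t)\to\zeta$ as $t\to0$, and
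$$(\lambda(t)-M)c(t)=(L_{t\theta}J-JM)^*\varphi(t)=O(t^4).$$
Dividing by $t^2$ gives
$$(S(\theta)-\gamma)c(t)+t\,(N(\theta)-\mu)c(t)=O(t^2).$$
In the limit $t\to0$ we find $S(\theta)\zeta=\gamma\zeta$, so $\gamma=\gamma_j(\theta)$ for some $j$. Now apply $P_j(\theta)$, divide by $t$, and let $t\to0$. This gives $N_{jj}(\theta)\zeta=\mu\zeta$. The vectors $\zeta$ form a basis, so the claim follows.

**Lower regularity.** We have $\|\mathcal E_\varepsilon(\tau)\|_{L^2\to L^2}\le C$. Interpolation with (a) gives the rate $\varepsilon^{s/3}$ on $H^s$ for $0\le s\le3$. Interpolation with (b) gives $\varepsilon^{s/2}$ for $0\le s\le2$. The estimates for Cauchy problems with a source term follow by integrating these bounds in time.

**Real coefficients.** If $b(\xi)$, $g$ and $Q$ are real, then $\Lambda$ is purely imaginary. By (8), $(N(\theta)c,c)=0$ for real $c$. So (b) applies whenever $S(\theta)$ has simple spectrum for all $\theta$, and in particular when $n=1$.

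## 6. Complement: the exact criterion

Theorem 1 leaves open the case where all $N_{jj}$ vanish but two coupled eigenvalues meet. The same tools settle it.

**Theorem 5.** *Let $2\le s<3$ and $\tau\ne0$. Then $\|\mathcal E_\varepsilon(\tau)\|_{H^s\to L^2}=O(\varepsilon)$ as $\varepsilon\to0$ if and only if there is a constant $\kappa$ with*
$$\|N_{jl}(\theta)\|\le\kappa\,|\gamma_j(\theta)-\gamma_l(\theta)|^{(3-s)/2}\qquad\text{for all }j,l,\theta .\tag{14}$$

**Lemma 6.** *Let $Y=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and $V$ be Hermitian matrices with $|V_{jl}|\le\eta\,(1+|\lambda_j-\lambda_l|)^{1/2}$. Then $\|e^{-i(Y+V)}-e^{-iY}\|\le C_n\eta$, where $C_n$ depends only on $n$.*

*Proof.* We may assume $\eta\le1$ and $\lambda_1\le\dots\le\lambda_n$. We use induction on $n$. Put $\Delta=\lambda_n-\lambda_1$, so that $\|V\|\le n\eta(1+\Delta)^{1/2}$. If $\Delta\le1$, and in particular if $n=1$, apply Lemma 3 with $J=I$.

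Otherwise, split the indices into two blocks at a gap of length at least $\Delta/n$. Let $V'$ be the block-diagonal part of $V$. As in the proof of (b), $V-V'=XY-YX$ for a matrix $X$ with $\|X\|\le C_n\eta\Delta^{-1/2}$. Then
$$(Y+V)(I+X)-(I+X)(Y+V')=VX-XV',$$
which has norm at most $C_n\eta^2$. By Lemma 3, $\|e^{-i(Y+V)}-e^{-i(Y+V')}\|\le C_n\eta$. Apply the induction hypothesis to the two blocks of $Y+V'$. ∎

*Proof of Theorem 5.* Assume the $O(\varepsilon)$ bound, so that (13) holds. If $\gamma_j(\theta)=\gamma_l(\theta)$, letting $r\to\infty$ gives $N_{jl}(\theta)=0$. Otherwise take $r^2=\pi/|\tau(\gamma_j-\gamma_l)|$. The integral in (13) then has modulus $2|\tau|/\pi$. The eigenvalues are bounded, so $r$ is bounded below uniformly in $\theta$. Hence $\|N_{jl}(\theta)\|\le\mathrm{const}\cdot r^{s-3}$, which is (14).

Conversely, assume (14). In an orthonormal eigenbasis of $S(\theta)$, put $Y=\tau S(\xi)$ and $V=\varepsilon\tau N(\xi)$. Then $\lambda_j=\tau r^2\gamma_j$, and
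$$|V_{jl}|\le\eta\,|\lambda_j-\lambda_l|^{(3-s)/2},\qquad \eta=\kappa\,\varepsilon\,|\tau|^{(s-1)/2}r^s .$$
Since $(3-s)/2\le1/2$, Lemma 6 gives $\|\Phi_\varepsilon(\xi)\|\le C_n\eta$. Now use (12). ∎

**Example.** Let $d=3$, $n=2$, $\Gamma=(2\pi\mathbb Z)^3$, $f=1$ and $b(D)u=(D_1u,D_2u,D_3u)$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $F=(F_1,F_2,F_3)\in(\mathbb C^2)^3$, put
$$q(F)=4|F|^2+\operatorname{Re}(F_3^*\sigma_1F_1)-F_2^*\sigma_1F_2+F_3^*\sigma_3F_3\ \ge\ \tfrac52|F|^2 .$$
Define a real, smooth, uniformly positive matrix $g$ by
$$F^*g(x)F=q\big(F_1,\ F_2,\ F_3-i\sin x_3\,\sigma_2F_2\big)+\cos x_3\,|F_1|^2 .$$

Then $Zc=k_2\cos x_3\,\sigma_2c$. Indeed, let $G$ be the constant vector obtained by applying the Hermitian matrix of $q$ to $b(k)c$. This choice of $Z$ gives
$$gRc=\big(G_1+k_1\cos x_3\,c,\ \ G_2+i\sin x_3\,\sigma_2G_3,\ \ G_3\big),$$
which is divergence free, so (6) holds. From (8),
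$$S(k)=4|k|^2+(k_1k_3-k_2^2)\sigma_1+k_3^2\sigma_3,\qquad N(k)=k_1^2k_2\,\sigma_2 .$$

The gap between the eigenvalues is
$$\omega=\gamma_2-\gamma_1=2\big((\theta_1\theta_3-\theta_2^2)^2+\theta_3^4\big)^{1/2}.$$
It vanishes only at $\theta=(\pm1,0,0)$, where $N=0$. Elsewhere $S(\theta)$ has simple eigenvalues and real eigenvectors, so $N_{11}=N_{22}=0$ and $\|N_{12}\|=\theta_1^2|\theta_2|$.

Since $\theta_2^2\le|\theta_1\theta_3-\theta_2^2|+|\theta_3|\le C\omega^{1/2}$, we have $\|N_{12}\|\le C\omega^{1/4}$. The exponent $1/4$ is optimal: in the direction $(1,t,t^2)$ we have $\omega\sim2t^4$ and $\|N_{12}\|\sim|t|$ as $t\to0$.

By Theorem 5, for $\tau\ne0$ the bound $\|\mathcal E_\varepsilon(\tau)\|_{H^s\to L^2}=O(\varepsilon)$ holds exactly when $s\ge5/2$. So the $H^2$ estimate can fail even when all cubic coefficients $\mu$ vanish in every direction.

## References

[BG] A. Benoit, A. Gloria, *Long-time homogenization and asymptotic ballistic transport of classical waves*, arXiv:1701.08600.

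[BS1] M. Sh. Birman, T. A. Suslina, *Second order periodic differential operators. Threshold properties and homogenization*, St. Petersburg Math. J. 15 (2004), 639–714.

[BS2] M. Sh. Birman, T. A. Suslina, *Threshold approximations with corrector for the resolvent of a factorized selfadjoint operator family*, St. Petersburg Math. J. 17 (2006), 745–762.

[BS3] M. Sh. Birman, T. A. Suslina, *Operator error estimates in the homogenization problem for nonstationary periodic equations*, St. Petersburg Math. J. 20 (2009), 873–928.

[D] M. Dorodnyi, *Operator error estimates for homogenization of the nonstationary Schrödinger-type equations: sharpness of the results*, arXiv:2005.06516.

[LZ] Y.-S. Lim, J. Žubrinić, *An operator-asymptotic approach to periodic homogenization for equations of linearized elasticity*, arXiv:2308.00594.

[M] Yu. Meshkova, *Variations on the theme of the Trotter–Kato theorem for homogenization of periodic hyperbolic systems*, arXiv:1904.02781.

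[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.

[Su1] T. A. Suslina, *Homogenization of nonstationary Schrödinger type equations with periodic coefficients*, arXiv:1508.07641 (the numbering cited here). See also J. Math. Anal. Appl. 446 (2017), 1466–1523.

[Su2] T. A. Suslina, *Operator-theoretic approach to the homogenization of Schrödinger-type equations with periodic coefficients*, Russian Math. Surveys 78 (2023), no. 6, 1023–1154.
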